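\documentclass[a4paper, 11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{LetterTheorem}{Theorem}
\renewcommand{\theLetterTheorem}{\Alph{LetterTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rmod}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Du}{\operatorname{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
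\newcommand{\PP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bt}{\bullet}
\newcommand{\nuK}{\nu_{\mathcal{K}}}
\newcommand{\Kp}{\mathcal{K}(\proj A)}
\newcommand{\Kplus}{\mathcal{K}^{+,b^\ast}\!(\proj A)}
\newcommand{\Kminus}{\mathcal{K}^{-,b}(\proj A)}
\newcommand{\Hp}{\mathcal{H}(\proj A)}
\newcommand{\HP}{\mathcal{H}_{\mathcal{P}}(\proj A)}
\newcommand{\Hstp}{\mathcal{H}_{\mathrm{stp}}(\proj A)}

\title[The triangulated hull and the Nakayama closure]{A short proof of Nitsche's theorem on the triangulated hull and the Nakayama closure of the stable module category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16E05, 18G65, 18G80}
\keywords{stable module category, homotopy category, Nakayama functor, projective-injective module}

\begin{document}

\begin{abstract}
Kato's embedding places the stable module category of a finite dimensional algebra inside the homotopy category of projective modules. Nitsche determined the triangulated hull of its image and the closure of this hull under a Nakayama functor. We give a short proof of both results. To a triangulated subcategory containing the image, we attach one injective module, which records the simple modules whose projective resolutions lie outside the subcategory. This module is always projective. It is fixed by the Nakayama functor if the subcategory is closed under that functor.
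\end{abstract}

\maketitle

\section*{Introduction}

The stable module category $\stmod A$ of a finite dimensional algebra $A$ need not be triangulated. By a construction of Kato \cite{Kato}, however, it is equivalent to a full subcategory $\LL_A$ of the unbounded homotopy category $\Kp$. One can therefore ask which triangulated category it generates there.

Nitsche answers this question in \cite{Nitsche}. He considers a chain of subcategories
\[
\LL_A \;\subseteq\; \HP \;\subseteq\; \Hstp \;\subseteq\; \Hp \;\subseteq\; \Kp .
\]
Here $\Hp$ is given by two boundedness conditions. Inside it, $\HP$ and $\Hstp$ are the left perpendicular categories of the bounded complexes of projective-injective modules and of strongly projective-injective modules, respectively. He also considers a functor $\nuK$ induced by the Nakayama functor $\nu$; cf.\ Definitions~\ref{Def:Categories} and~\ref{Def:nuK}. The purpose of this article is to give a simpler proof of his main result, \cite[Theorems 2.9 and 4.6]{Nitsche}. Throughout, triangulated subcategories are full and closed under isomorphisms. They are not assumed to be closed under direct summands.

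\begin{LetterTheorem}[Nitsche; Theorems~\ref{Thm:Hull} and~\ref{Thm:Closure}]\label{IntThm:Main}
Let $A$ be a finite dimensional algebra. Among the triangulated subcategories of $\Kp$ containing $\LL_A$,
\begin{itemize}
\item[(1)] the smallest one is $\HP$;
\item[(2)] the smallest one that is closed under $\nuK$ is $\Hstp$.
\end{itemize}
\end{LetterTheorem}

Our proof studies what a given triangulated subcategory $\TT$ fails to contain. Call a simple module \emph{missing} if its projective resolution is not in $\TT$. Let $I_\TT$ be the direct sum of the injective hulls of the missing simple modules, one for each isomorphism class. Both minimality assertions follow at once from three properties of this module.

\begin{LetterTheorem}[Propositions~\ref{Prop:Projective} and~\ref{Prop:Fixed}]\label{IntThm:Module}
Let $\TT$ be a triangulated subcategory of $\Kp$ containing $\LL_A$.
\begin{itemize}
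\item[(1)] A complex in $\Hp$ belongs to $\TT$ if none of its cohomology modules has a non-zero morphism to $I_\TT$.
\item[(2)] The module $I_\TT$ is projective.
\item[(3)] If $\TT$ is closed under $\nuK$, then $\nu I_\TT \simeq I_\TT$.
\end{itemize}
\end{LetterTheorem}

The only earlier proof of Theorem~\ref{IntThm:Main} known to us is Nitsche's, and we keep several of his ideas. These are to test perpendicularity on cohomology, to remove cohomology by a cone over a projective resolution, to apply this cone to Kato's complex of an injective module, and to apply $\nu^{-1}$ to the injective resolution of a simple module; cf.\ \cite[Lemmas 2.3, 2.4, 2.8 and 4.5]{Nitsche}. What we add is the module $I_\TT$ and the argument built on it.

The main saving is in Theorem~\ref{IntThm:Main}.(2). In \cite[Lemma 4.5]{Nitsche}, the complex obtained from a simple module $S$ is completed to a shift of an object of $\LL_A$. This transfers the problem to the module $\nu^{-1}S$. Its composition factors are analysed, one of them is singled out, and the procedure is iterated along a $\nu$-orbit until it terminates. None of these steps is needed here. We use instead the isomorphism
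\[
\Hom_A(\HH^i(F^\bt),Z) \simeq \Hom_A(\HH^i(\nu F^\bt),\nu Z)
\]
for $Z$ projective-injective, of which \cite[Lemma 4.1]{Nitsche} is a special case. For $Z=I_\TT$, it shows directly that $I_\TT$ embeds into $\nu I_\TT$, and counting summands finishes the proof. The same isomorphism shows that $\HP$ contains $\LL_A$ and that $\Hstp$ is closed under $\nuK$. In Theorem~\ref{IntThm:Main}.(1), a single induction replaces the successive reductions from complexes to modules and from modules to composition factors in \cite[Lemmas 2.5--2.7]{Nitsche}. No result of \cite{Nitsche} or \cite{Kato} is assumed in the proofs below.

Section~\ref{Sec:Prelim} contains the definitions, Kato's construction and the isomorphism above. In Section~\ref{Sec:Hull} we introduce $I_\TT$ and determine the triangulated hull. The Nakayama closure is treated in Section~\ref{Sec:Closure}.

\section{Preliminaries}\label{Sec:Prelim}

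We fix a finite dimensional algebra $A$ over a field $k$. Semisimple direct summands of $A$ are allowed. All modules belong to the category $\rmod A$ of finitely generated right $A$-modules. With $\Du=\Hom_k(-,k)$ and $(-)^\ast=\Hom_A(-,A)$, the Nakayama functor $\nu=\Du\circ(-)^\ast$ gives an equivalence $\proj A\to\inj A$ from projective to injective modules. Its quasi-inverse is denoted by $\nu^{-1}$.

Let $\PP_A$ be the category of projective-injective modules. Let $\stp A$ be the category of \emph{strongly projective-injective} modules, that is, of modules $Z$ with $\nu^jZ$ projective for every $j\geq 0$. The functor $\nu$ induces an injective, hence bijective, self-map of the finite set of isomorphism classes of indecomposable modules in $\stp A$. So every module in $\stp A$ is isomorphic to $\nu Z$ for some $Z\in\stp A$. In particular, $\stp A\subseteq\PP_A$.

Complexes $F^\bt$ have differentials $d^i:F^i\to F^{i+1}$, and functors are applied to them termwise. A module is regarded as a complex in degree zero. We write $\KK(-)$ and $\KK^b(-)$ for the homotopy categories of all complexes and of bounded complexes, and $\Hom_\KK$ for morphisms in $\KK(\rmod A)$. A projective resolution of a module $X$, placed in degrees $\leq 0$, is denoted by $P_X^\bt$. It is unique up to isomorphism in $\Kp$.

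In \cite{Kato} and \cite{Nitsche}, the following definitions are phrased in terms of the homology $\HH_i(F^\ast_\bt)$ of the dual complex. Our formulation is equivalent, because $\HH^i(\nu F^\bt)\simeq\Du\HH_i(F^\ast_\bt)$.

\begin{Definition}[Kato, Nitsche]\label{Def:Categories}
We consider the full subcategories
\begin{align*}
\LL_A &= \{F^\bt\in\Kp \mid \HH^{<0}(F^\bt)=0,\ \HH^{\geq 0}(\nu F^\bt)=0\},\\
\Hp &= \{F^\bt\in\Kp \mid \HH^{<l}(F^\bt)=0,\ \HH^{\geq r}(\nu F^\bt)=0 \text{ for some } l,r\in\ZZ\},\\
\HP &= \{F^\bt\in\Hp \mid \Hom_\KK(F^\bt,Z^\bt)=0 \text{ for all } Z^\bt\in\KK^b(\PP_A)\},\\
\Hstp &= \{F^\bt\in\Hp \mid \Hom_\KK(F^\bt,Z^\bt)=0 \text{ for all } Z^\bt\in\KK^b(\stp A)\}.
\end{align*}
\end{Definition}

Let $\Kplus$ consist of the left bounded complexes $F^\bt\in\Kp$ for which $\nu F^\bt$ has bounded cohomology. Let $\Kminus$ consist of the right bounded complexes in $\Kp$ with bounded cohomology. Both categories are contained in $\Hp$.

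\begin{Definition}[Nitsche]\label{Def:nuK}
The functor $\nuK:\Kplus\to\Kminus$ sends $F^\bt$ to a projective resolution of $\nu F^\bt$, that is, to a complex in $\Kminus$ which is isomorphic to $\nu F^\bt$ in the derived category. A triangulated subcategory $\TT$ of $\Kp$ is \emph{closed under $\nuK$} if $\nuK F^\bt\in\TT$ for all $F^\bt\in\TT\cap\Kplus$.
\end{Definition}

Of Kato's equivalence $\stmod A\to\LL_A$, we only need the construction on objects.

\begin{Lemma}[Kato]\label{Lem:Kato}
For every module $X$, there are a complex $F^\bt\in\LL_A$ and an exact sequence $0\to\HH^0(F^\bt)\to X\to F^1$.
\end{Lemma}
\begin{proof}
In degrees $\leq 0$, let $F^\bt$ be a projective resolution of $X$. Extend $\nu d^{-1}$ to an exact sequence of injective modules $\nu F^{-1}\to\nu F^0\to J^1\to J^2\to\cdots$. Applying $\nu^{-1}$ to it provides the remaining terms and differentials of a complex $F^\bt\in\LL_A$. The differential $d^0$ induces a map $X\simeq\Cok d^{-1}\to F^1$ with kernel $\HH^0(F^\bt)$.
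\end{proof}

For an injective module $Z$, we put
\[
\cH_Z=\{F^\bt\in\Hp \mid \Hom_A(\HH^i(F^\bt),Z)=0 \text{ for all } i\in\ZZ\}.
\]
Since $\nu$ preserves mapping cones and $\Hom_A(-,Z)$ is exact, the long exact cohomology sequence shows that $\Hp$ and $\cH_Z$ are triangulated subcategories of $\Kp$.

\begin{Lemma}\label{Lem:Hom}
The following hold.
\begin{itemize}
\item[(1)] We have $\HP=\bigcap_{Z\in\PP_A}\cH_Z$ and $\Hstp=\bigcap_{Z\in\stp A}\cH_Z$. In particular, both are triangulated subcategories of $\Kp$.
\item[(2)] For $F^\bt\in\Kp$, $Z\in\PP_A$ and $i\in\ZZ$, we have
\[
\Hom_A(\HH^i(F^\bt),Z)\simeq\Hom_A(\HH^i(\nu F^\bt),\nu Z).
\]
\end{itemize}
\end{Lemma}
\begin{proof}
For any complex $F^\bt$ and module $Z$, the group $\Hom_\KK(F^\bt,Z[-i])$ is the homology of the complex $\Hom_A(F^\bt,Z)$ at $\Hom_A(F^i,Z)$. If $Z$ is injective, exactness of $\Hom_A(-,Z)$ therefore gives
\begin{equation}\label{Eq:Hom}
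\Hom_\KK(F^\bt,Z[-i])\simeq\Hom_A(\HH^i(F^\bt),Z). \tag{$\ast$}
\end{equation}

\textit{Ad (1).} Let $\mathcal I$ be $\PP_A$ or $\stp A$. A bounded complex is built from its terms by finitely many shifts and cones. So $\Hom_\KK(F^\bt,-)$ vanishes on $\KK^b(\mathcal I)$ if and only if it vanishes on all shifts of modules in $\mathcal I$. Now apply \eqref{Eq:Hom}.

\textit{Ad (2).} As $Z$ is projective and $\nu$ is fully faithful on $\proj A$, we have
\[
\Hom_\KK(F^\bt,Z[-i])\simeq\Hom_\KK(\nu F^\bt,\nu Z[-i]).
\]
As $Z$ and $\nu Z$ are injective, \eqref{Eq:Hom} applies to both sides.
\end{proof}

\section{The triangulated hull}\label{Sec:Hull}

In this section we prove Theorem~\ref{IntThm:Main}.(1). We need only one kind of distinguished triangle, which is a variant of the one in \cite[Lemma 2.4]{Nitsche}.

\begin{Lemma}\label{Lem:Cone}
Let $F^\bt\in\Kp$ and $n\leq 0$ satisfy $\HH^{<n}(F^\bt)=0$ and $\HH^{\geq 0}(\nu F^\bt)=0$. For every submodule $S\subseteq\HH^n(F^\bt)$, there is a distinguished triangle
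\[
P_S^\bt[-n]\to F^\bt\to C^\bt\to
\]
in $\Kp$ with $\HH^n(C^\bt)\simeq\HH^n(F^\bt)/S$, with $\HH^i(C^\bt)\simeq\HH^i(F^\bt)$ for $i\neq n$, and with $\HH^{\geq 0}(\nu C^\bt)=0$.
\end{Lemma}
\begin{proof}
The sequence $\cdots\to F^{n-2}\to F^{n-1}\to\Ker d^n\to\HH^n(F^\bt)\to 0$ is exact. By the comparison theorem for projective resolutions \cite[Theorem 2.2.6]{Weibel}, the inclusion $S\subseteq\HH^n(F^\bt)$ lifts to a chain map from $P_S^\bt[-n]$ to the subcomplex $\cdots\to F^{n-1}\to\Ker d^n\to 0$ of $F^\bt$. Let $C^\bt$ be the cone of the resulting map $P_S^\bt[-n]\to F^\bt$. The long exact sequence gives the stated cohomology of $C^\bt$. Finally, consider the exact sequence
\[
\HH^i(\nu F^\bt)\to\HH^i(\nu C^\bt)\to\HH^{i+1}(\nu P_S^\bt[-n]).
\]
For $i\geq 0$, the left term vanishes by assumption. The right term vanishes because $P_S^\bt[-n]$ is concentrated in degrees $\leq n\leq 0$.
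\end{proof}

\begin{Definition}\label{Def:Missing}
Let $\TT$ be a triangulated subcategory of $\Kp$. A simple module $S$ is \emph{missing} from $\TT$ if $P_S^\bt\notin\TT$. Let $S_1,\dots,S_m$, where $m\geq 0$, represent the isomorphism classes of missing simple modules. We define $I_\TT$ to be the injective hull of $S_1\oplus\dots\oplus S_m$.
\end{Definition}

Thus a simple module is missing if and only if it embeds into $I_\TT$. We now use Lemma~\ref{Lem:Cone} twice, first with $n<0$ and then with $n=0$.

\begin{Proposition}\label{Prop:Projective}
Let $\TT$ be a triangulated subcategory of $\Kp$ containing $\LL_A$, and let $I=I_\TT$.
\begin{itemize}
\item[(1)] We have $\cH_I\subseteq\TT$.
\item[(2)] The module $I$ is projective.
\end{itemize}
\end{Proposition}
\begin{proof}
\textit{Ad (1).} Let $F^\bt\in\cH_I$. After a shift, we may assume $\HH^{\geq 0}(\nu F^\bt)=0$. For such complexes, we use induction on the length of $\bigoplus_{i<0}\HH^i(F^\bt)$, which is finite since $F^\bt\in\Hp$. If this length is zero, then $F^\bt\in\LL_A\subseteq\TT$.

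Otherwise, let $n<0$ be minimal with $\HH^n(F^\bt)\neq 0$ and choose a simple submodule $S\subseteq\HH^n(F^\bt)$. An embedding $S\to I$ would extend to a non-zero map $\HH^n(F^\bt)\to I$, contrary to $F^\bt\in\cH_I$. So $S$ is not missing, that is, $P_S^\bt\in\TT$. The complex $C^\bt$ of Lemma~\ref{Lem:Cone} satisfies $\HH^{\geq 0}(\nu C^\bt)=0$, and it lies in $\cH_I$ because its cohomology modules are quotients of those of $F^\bt$. The length has dropped by one, so $C^\bt\in\TT$ by induction. The triangle gives $F^\bt\in\TT$.

\textit{Ad (2).} By Lemma~\ref{Lem:Kato}, there is an exact sequence $0\to\HH^0(F^\bt)\to I\to F^1$ with $F^\bt\in\LL_A$. Suppose that $\HH^0(F^\bt)$ has a simple submodule $S$. Then $S$ embeds into $I$, so it is missing. But Lemma~\ref{Lem:Cone} with $n=0$ gives a triangle $P_S^\bt\to F^\bt\to C^\bt\to$ with $F^\bt,C^\bt\in\LL_A$, whence $P_S^\bt\in\TT$. This contradiction shows $\HH^0(F^\bt)=0$. So the injective module $I$ embeds into the projective module $F^1$ and is a direct summand of it.
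\end{proof}

\begin{Theorem}[Nitsche]\label{Thm:Hull}
Among the triangulated subcategories of $\Kp$ containing $\LL_A$, the smallest one is $\HP$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{Lem:Hom}.(1), $\HP$ is a triangulated subcategory. Let $F^\bt\in\LL_A$ and $Z\in\PP_A$. In Lemma~\ref{Lem:Hom}.(2), the left side vanishes for $i<0$ and the right side vanishes for $i\geq 0$. Hence $F^\bt\in\cH_Z$, and we obtain $\LL_A\subseteq\HP$.

Let $\TT$ be any triangulated subcategory containing $\LL_A$. By Proposition~\ref{Prop:Projective}, we have $I_\TT\in\PP_A$ and therefore $\HP\subseteq\cH_{I_\TT}\subseteq\TT$.
\end{proof}

\section{The Nakayama closure}\label{Sec:Closure}

We turn to Theorem~\ref{IntThm:Main}.(2). One direction of the next lemma will show that $\Hstp$ is closed under $\nuK$. The other direction will give minimality.

\begin{Lemma}\label{Lem:Transport}
Let $Z\in\PP_A$ and $F^\bt\in\Kplus$. Then $F^\bt\in\cH_Z$ if and only if $\nuK F^\bt\in\cH_{\nu Z}$.
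\end{Lemma}
\begin{proof}
Both complexes lie in $\Hp$, and $\HH^i(\nuK F^\bt)\simeq\HH^i(\nu F^\bt)$ for all $i$. So this is Lemma~\ref{Lem:Hom}.(2).
\end{proof}

\begin{Proposition}\label{Prop:Fixed}
Let $\TT$ be a triangulated subcategory of $\Kp$ containing $\LL_A$, and let $I=I_\TT$. If $\TT$ is closed under $\nuK$, then $\nu I\simeq I$. In particular, $I\in\stp A$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{Prop:Projective}, we have $I\in\PP_A$ and $\cH_I\subseteq\TT$. Let $S$ be a missing simple module with injective resolution $J^\bt$, and put $F^\bt=\nu^{-1}J^\bt$. Then $F^\bt\in\Kplus$ and $\nuK F^\bt\simeq P_S^\bt\notin\TT$. As $\TT$ is closed under $\nuK$, we get $F^\bt\notin\TT$, and so $F^\bt\notin\cH_I$. By Lemma~\ref{Lem:Transport}, we have $P_S^\bt\notin\cH_{\nu I}$, which means $\Hom_A(S,\nu I)\neq 0$.

Thus the pairwise non-isomorphic simple modules $S_1,\dots,S_m$ of Definition~\ref{Def:Missing} all embed into the injective module $\nu I$. Hence $I$ is isomorphic to a direct summand of $\nu I$. Since $I$ is projective, $I$ and $\nu I$ have the same number of indecomposable direct summands. Therefore $\nu I\simeq I$, and $\nu^jI\simeq I$ is projective for all $j\geq 0$.
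\end{proof}

\begin{Theorem}[Nitsche]\label{Thm:Closure}
Among the triangulated subcategories of $\Kp$ that contain $\LL_A$ and are closed under $\nuK$, the smallest one is $\Hstp$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{Lem:Hom}.(1), $\Hstp$ is a triangulated subcategory. It contains $\HP$, and hence $\LL_A$. If $F^\bt\in\Hstp\cap\Kplus$, then Lemma~\ref{Lem:Transport} gives $\nuK F^\bt\in\cH_{\nu Z}$ for all $Z\in\stp A$. Every module in $\stp A$ is isomorphic to such a $\nu Z$, so $\nuK F^\bt\in\Hstp$.

Let $\TT$ be any triangulated subcategory that contains $\LL_A$ and is closed under $\nuK$. Then $I_\TT\in\stp A$ by Proposition~\ref{Prop:Fixed}. With Proposition~\ref{Prop:Projective}.(1), we conclude that $\Hstp\subseteq\cH_{I_\TT}\subseteq\TT$.
\end{proof}

\end{document}
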